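# Isolated photon production at forward rapidity in proton-nucleus collisions at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete $O(\alpha_s)$ correction to the forward isolated photon cross section in the hybrid formalism of the Color Glass Condensate. The result covers the quark and gluon channels at finite $N_c$, with smooth-cone isolation of arbitrary radius. We write the amplitude as the commutator of the QCD scattering operator with a photon emission operator. This reduces the loop correction to the quark form factor and to integrals of tree-level kernels. All divergences cancel or factorize into the parton distributions and the dipole evolution, and we give the finite remainder. Both photon collinear limits reproduce the known one-loop splitting amplitudes.

## I. Introduction

A photon leaves a proton-nucleus collision without strong interactions. Its spectrum at forward rapidity is therefore a clean probe of the nuclear gluon field at small $x$, and measuring it is a main goal of the ALICE forward calorimeter [1]. In the Color Glass Condensate (CGC) the process is described by the hybrid formalism, in which a collinear parton from the proton crosses the dense target and radiates the photon [2,3].

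Ducloué, Lappi and Mäntysaari [4] used this framework at leading order (LO) to predict the nuclear modification factor $R_{pA}$ of isolated photons. They noted that their isolation cut was purely geometric, and that scale variation probably underestimates the next-to-leading order (NLO) corrections. Sudakov effects have since been added to LO photon-hadron correlations [5].

Single hadron production is known at NLO [6,7]. For photons, the tree-level processes $q\to qg\gamma$ and $g\to q\bar q\gamma$ [8,9] and the quark-loop process $g\to\gamma$ [10] have been calculated. The closest complete result is that of Taels [11], who obtained the quark channel of $pA\to\gamma^*+\text{jet}$ for a massive photon (see Ref. [12] for the recent status of the field). Mulian has reported on NLO photon+jet production in conference talks [13]. We know of no published NLO cross section for a real isolated photon.

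In this work we obtain that cross section, Eqs. (27) and (28), for all partonic channels. The main new ingredient is the one-loop amplitude for a real photon, whose terms with a single parton crossing the target we give in closed form. The calculation is analytic, and we do not evaluate $R_{pA}$ numerically.

Section II collects the pure QCD scattering amplitudes, and Sec. III adds the photon. The high energy logarithm is extracted in Sec. IV. Section V contains the finite cross section and its checks, and Appendix A the loop integrals.

## II. Parton scattering at one loop

We use light-cone perturbation theory [14] with massless quarks and an eikonal target. Parton $i$ carries a fraction $x_i$ of the incoming plus momentum and a transverse momentum $p_i$, written as a complex number. We define
$$v_i=p_i/x_i,\qquad v_{ij}=v_i-v_j,\qquad E_i=2p_i^-=x_i|v_i|^2 .$$
Each parton is integrated with $\int dx\int_p$, where $\int_p=\int d^2p/(2\pi)^2$. We write $\bar\xi=1-\xi$ for any fraction, and $a_s=\alpha_sC_F/2\pi$. Divergences are regulated by a cutoff $x_g>\eta$ on gluon fractions and by $2-2\epsilon$ transverse dimensions, with $1/\hat\epsilon=1/\epsilon-\gamma_E+\ln4\pi$.

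The Hamiltonian of a positive helicity quark is $(p-\mathcal A)^*x^{-1}(p-\mathcal A)$ plus the coupling to the constrained field $\mathcal A^-$. For a line $a\to b$ emitting a boson $c$ of helicity $\pm$, it gives the vertices
$$G^+=v_{cb}^*,\qquad G^-=v_{ca}. \tag{1}$$
These are multiplied by $t^A\sqrt{2\alpha_s/|x_c|}$ for a gluon and by $e_q\sqrt{2\alpha_{\rm em}/x_c}$ for a photon. We suppress these factors in explicit kernels. The remaining rules are:

- Two bosons of opposite helicity couple through the seagull vertex $1/(x_a-x_+)$, where $x_+$ belongs to the positive helicity boson.
- Instantaneous gluon exchange gives $I=4\alpha_s\,t^A\otimes t^A/x_g^2$.
- An incoming boson has $x_c<0$ and the opposite helicity label. An antiquark is a reversed line with $x<0$.
- For a negative helicity line, the vertices are conjugated and the boson helicities reversed.

The splitting wave function $\psi=G/(E_a-E_b-E_c)$ is then
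$$\psi^+=-\frac1\kappa,\qquad \psi^-=-\frac{x_b}{x_a\kappa^*},\qquad \kappa=x_cv_{ca}. \tag{2}$$

The target acts on bare partons through an operator $\hat S$. It multiplies each parton by its Wilson line: $V$ for a quark, $V^\dagger$ for an antiquark and $U$ for a gluon. We take $V-1$ smooth and of bounded support before averaging over the target, and denote Fourier transforms by a tilde.

The QCD eigenstates are generated by a unitary operator $\Omega=1+\psi-\psi^\dagger+\dots$, and scatter with $\mathcal S=\Omega^\dagger\hat S\Omega$ [14,15]. Labeling states by their number of partons, we need
$$\begin{aligned}
\mathcal S_{2\leftarrow1}&=\hat S\psi-\psi\hat S,\qquad \mathcal S_{1\leftarrow2}=\psi^\dagger\hat S-\hat S\psi^\dagger,\\
\mathcal S_{3\leftarrow1}&=\hat S(\chi+\psi\psi)-\psi\hat S\psi-\chi\hat S .
\end{aligned}\tag{3}$$
The last line describes $q\to qq\bar q$. In it, $\chi+\psi\psi$ is the three-fermion component of $\Omega$ and $-\chi$ that of $\Omega^\dagger$. Second order perturbation theory gives $\chi=(I-\psi G)/(E_a-E_{qq\bar q})$.

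Let $a$ continue as quark 1, and let the gluon split into a quark $b$ of the same helicity and an antiquark 2. Using $v_{g2}=x_bv_{b2}/x_g$ and $v_{gb}=-x_2v_{b2}/x_g$, the instantaneous term combines with the two gluon helicities into
$$\chi=\frac{2\alpha_s}{x_g}\,\frac{t^A\otimes t^A}{E_a-E_1-E_2-E_b}\left[\frac{v_{b1}^*}{x_2v_{b2}^*}+\frac{v_{a2}}{x_bv_{b2}}\right]. \tag{4}$$

The elastic amplitude of a quark with fraction $x$ and momentum transfer $q$ receives the correction $\mathcal S^{(1)}=\psi^\dagger\hat S\psi-\frac12\{\psi^\dagger\psi,\hat S\}$. The second term is scaleless. In the first, let the gluon carry a fraction $\xi$ of the quark momentum and receive a transfer $q'$. The relative momentum is then shifted by $\Delta=q'-\xi q$, and the color factor is
$$O(q,q')=t^A\tilde V(q-q')\,t^B\tilde U^{AB}(q'),\qquad \int_{q'}O=C_F\tilde V(q).$$
The helicity sum gives $P_\epsilon(\xi)=(1+\bar\xi^2-\epsilon\xi^2)/\xi$, and the $\kappa$ integral gives $[1/\hat\epsilon+\ln(\mu^2/|\Delta|^2)]/4\pi$. Thus
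$$\mathcal S^{(1)}=a_s\left[\frac{B(x)}{\hat\epsilon}-\frac12\right]\tilde V(q)+\Sigma(x),\qquad B(x)=2\ln\frac x\eta-\frac32, \tag{5}$$
$$\Sigma(x)=\frac{\alpha_s}{2\pi}\int_{\eta/x}^1d\xi\,P_0(\xi)\int_{q'}O(q,q')\ln\frac{\mu^2}{|\Delta|^2}. \tag{6}$$

## III. Isolated photon production in the CGC

### A. Photon emission

Let the photon have fraction $z$, transverse momentum $k\neq0$ and helicity $\lambda$, and let $W$ be its interaction Hamiltonian. At first order in the electric charge it is emitted either before or after the target. We insert a complete set of QCD eigenstates, which are well defined for $\epsilon<0$, and integrate over the emission time on each side. This gives
$$\mathcal M=[\mathcal S,C],\qquad C_{fi}=\frac{\langle f|\Omega^\dagger W\Omega|i\rangle}{D-i0},\qquad D=E_i-E_f-E_\gamma . \tag{7}$$
The difference between in and out states inside $C$ first matters beyond NLO. The no-scattering term cancels in the commutator and is dropped throughout. Equation (7) is useful because $C$ contains only vacuum matrix elements of the electromagnetic current between on-shell states.

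At lowest order $C=C_0$ is the wave function (2) for a photon. With outgoing quark momentum $l$, define $q=k+l$ and $k'=k-zq$. Then
$$\mathcal M_0=g_\gamma\tilde V(q)\left[c^\lambda(k)-c^\lambda(k')\right],\qquad c^+(k)=-\frac1k,\quad c^-(k)=-\frac{\bar z}{k^*}, \tag{8}$$
where $g_\gamma=e_q\sqrt{2\alpha_{\rm em}/z}$. We write the hadronic cross section as
$$\frac{d\sigma}{dy_\gamma d^2k}=\sum_{i=q,\bar q,g}\int dx_p\,f_i(x_p,\mu^2)\,\sigma_i(z),\qquad z=\frac{|k|e^{y_\gamma}}{x_p\sqrt s}. \tag{9}$$
Let $\langle\cdot\rangle$ include the target average and the spin and color sums and averages. The LO term is
$$\sigma_0(z)=\frac z{(2\pi)^2}\int_l\Theta\,\langle|\mathcal M_0|^2\rangle=\frac{2\alpha_{\rm em}e_q^2}{(2\pi)^2}\int_l\Theta\,\frac{z^2(1+\bar z^2)|q|^2}{|k|^2|k'|^2}\,S(q), \tag{10}$$
with $S(q)=\langle\mathrm{Tr}\,\tilde V^\dagger\tilde V\rangle/N_c$. This is the formula used in Ref. [4].

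The function $\Theta$ implements Frixione's isolation criterion [16]. The distance of parton $i$ from the photon in rapidity and azimuth is $R_i=|\ln(v_i/v_\gamma)|$, and we require
$$\sum_{R_i\le r}|p_i|\le E_0\left(\frac{1-\cos r}{1-\cos R}\right)^n\quad\text{for all }r\le R, \tag{11}$$
with $E_0,n>0$. At LO, the limit $E_0\to0$ is the cut of Ref. [4]. Any further infrared safe cut may be included in $\Theta$, such as a fixed energy limit in a larger cone or a jet requirement.

Two corrections to $C_0$ are needed. The first is the on-shell quark form factor at $Q^2=x_ax_b|v_{ab}|^2$. Without a cutoff, its one-loop term is [17]
$$a_sc_\epsilon\left(\frac{\mu^2}{Q^2}\right)^{\epsilon}\left(-\frac1{\epsilon^2}-\frac3{2\epsilon}-4\right),\qquad c_\epsilon=\frac{(4\pi)^\epsilon\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}. \tag{12}$$
The cutoff multiplies the single gluon propagator by a function of its plus momentum, which preserves the Ward identity. We may therefore use a covariant gauge, where for $\eta\to0$ only the soft singularity is sensitive to the cutoff. Removing the eikonal contribution of $x_g<\eta$ adds
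$$-\frac{2a_sc_\epsilon}{\epsilon}\int_0^\eta\frac{dx_g}{x_g}\left(\frac{\mu^2}{x_g^2|v_{ab}|^2}\right)^\epsilon=\frac{a_sc_\epsilon}{\epsilon^2}\left(\frac{\mu^2}{\eta^2|v_{ab}|^2}\right)^\epsilon .$$
The correction to $C_0$ is thus $a_sfC_0$, with
$$f=\left(L-\frac32\right)\left(\frac1{\hat\epsilon}+\ln\frac{\mu^2}{Q^2}\right)+\frac{L^2}2-4,\qquad L=\ln\frac{x_ax_b}{\eta^2}. \tag{13}$$

The second correction is $C_1=w/(D-i0)$, which involves one gluon of helicity $\sigma$. Its numerator is $w=[W,\psi-\psi^\dagger]+\text{seagull}$. Equations (1) and (2) give, for example,
$$w^{++}=\frac{x_av_{\gamma a}^*}{x_bx_gv_{gb}}-\frac{v_{\gamma b}^*}{x_gv_{ga}},\qquad w^{-+}=\frac{v_{\gamma a}}{x_g}\left[\frac{x_b+x_g}{x_bv_{gb}}-\frac1{v_{ga}}\right],$$
where the seagull has canceled a term $-1/(x_a-x_g)$ in the second expression. Momentum conservation implies $D=x_av_{\gamma a}^*v_{ga}-x_bv_{\gamma b}^*v_{gb}$. Each of the four helicity configurations then reduces to one term:
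$$w^{\lambda+}=\frac{N^{\lambda+}}{x_bx_g\,v_{ga}v_{gb}},\qquad w^{\lambda-}=\frac{N^{\lambda-}}{x_ax_g\,v_{ga}^*v_{gb}^*}, \tag{14}$$
$$N^{++}=N^{--}=D,\qquad N^{-+}=-zv_{\gamma a}^2,\qquad N^{+-}=-z(v_{\gamma b}^*)^2 .$$
These are the familiar $\gamma^*q\bar qg$ helicity amplitudes in light-cone variables. Since $w$ is a commutator of fermion bilinears, Eq. (14) also holds in the crossed channels.

### B. Virtual corrections

At order $\alpha_s$, the intermediate state in Eq. (7) is $q$, $qg$ or $qq\bar q$. The last occurs only after the target, where a pair annihilates into the photon through $C_0$. Therefore
$$\mathcal M_1=[\mathcal S^{(1)},C_0]+a_s[\hat S,fC_0]+\mathcal S_{1\leftarrow2}C_1-C_1\mathcal S_{2\leftarrow1}-C_0\mathcal S_{3\leftarrow1}. \tag{15}$$

We insert Eq. (3) and first collect the terms in which a single quark crosses the target. They are evaluated in Appendix A:
$$\begin{aligned}
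a_sfC_0-\psi^\dagger C_1&=a_s\left(r_I^\lambda-\ln\bar z/\hat\epsilon\right)C_0,\\
a_sfC_0-C_1\psi-C_0\chi&=a_s\left(r_F^\lambda+\ln\bar z/\hat\epsilon\right)C_0,
\end{aligned}\tag{16}$$
$$\begin{aligned}
r_I^\lambda&=-\ln\bar z\left[\ln\frac{z\bar z\mu^2}{|k|^2}+\frac32\right]+\frac12\ln^2\bar z-\mathrm{Li}_2(z)-\frac z2\delta_{\lambda+},\\
r_F^\lambda&=\ln\bar z\left[\ln\frac{z\bar z\mu^2}{|k'|^2}+i\pi\right]-\frac12\ln^2\bar z-\mathrm{Li}_2(z)-\frac z2\delta_{\lambda+}.
\end{aligned}\tag{17}$$
The quark crosses the target with fraction $\bar z$ if the photon is emitted before, and with fraction 1 if it is emitted after. Since $B(\bar z)-\ln\bar z=B(1)+\ln\bar z$, both orderings have the same pole, and
$$\mathcal M_1=\frac{a_s}2\left[\frac{B(1)+B(\bar z)}{\hat\epsilon}-1\right]\mathcal M_0+\mathcal M_{\rm fin}, \tag{18}$$
$$\mathcal M_{\rm fin}=g_\gamma\left\{\left[\Sigma(\bar z)+a_sr_I^\lambda\tilde V\right]c^\lambda(k)-\left[\Sigma(1)+a_sr_F^\lambda\tilde V\right]c^\lambda(k')\right\}+\mathcal M_2+\mathcal M_3 . \tag{19}$$

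The term $\mathcal M_2=\psi^\dagger\hat SC_1-C_1\hat S\psi$ is
$$\begin{aligned}
\mathcal M_2=2\alpha_sg_\gamma\sum_\sigma\int_{q'}O(q,q')\int_\kappa\Bigg[&\int_{\eta/\bar z}^1\frac{d\xi}\xi\,\psi^\sigma(\kappa+\Delta)^*\,c_I^{\lambda\sigma}(\kappa)\\
&-\int_\eta^1\frac{d\xi}\xi\,c_F^{\lambda\sigma}(\kappa)\,\psi^\sigma(\kappa-\Delta)\Bigg],
\end{aligned}\tag{20}$$
with $x_b/x_a=\bar\xi$ in $\psi$. Here $c_I^{\lambda\sigma}=w^{\lambda\sigma}/D$ and $c_F^{\lambda\sigma}=w^{\lambda,-\sigma}/(D-i0)$, evaluated at the following values of $(x,p)$:

| | $a$ | $b$ | $g$ | $\gamma$ |
|---|---|---|---|---|
| $c_I$ | $(1,0)$ | $(\bar\xi\bar z,-\kappa-\bar\xi k)$ | $(\xi\bar z,\kappa-\xi k)$ | $(z,k)$ |
| $c_F$ | $(\bar\xi,-\kappa)$ | $(\bar z,-k')$ | $(-\xi,-\kappa)$ | $(z,k')$ |

In $\mathcal M_3$, quark 1 and antiquark 2 annihilate, with $x_1+x_2=z$ and $\kappa=x_1v_{1\gamma}$. The annihilation kernel is $\hat c^+=x_1/(z\kappa)$, $\hat c^-=-x_2/(z\kappa^*)$. Let $\mathcal T(j;i2)$ be the kernel of $\hat S(\chi+\psi\psi)-\psi\hat S\psi$ in which the incoming quark continues as $j$. The two Wick contractions have opposite signs, so
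$$\mathcal M_3=\sqrt{\frac{2\alpha_{\rm em}}z}\int_0^zdx_1\int_\kappa\hat c^\lambda\Big[e_q\,\mathcal T(1;b2)-\sum_fe_f\,\mathcal T(b;12)\Big]. \tag{21}$$
In the first contraction, the two terms of $\mathcal T$ carry the color factors $V_bt^AV_2^\dagger V_1t^A$ and $t^AV_1t^BU^{AB}$. The second contraction is a closed loop, summed over its helicity, with color factor $\mathrm{Tr}(V_1t^AV_2^\dagger)V_bt^A$. It vanishes for three flavors, where $\sum_fe_f=0$.

The $\kappa$ integrals in Eqs. (20) and (21) are finite at $\epsilon=0$. Their integrands have isolated singularities $1/|\kappa-\kappa_i|$ and fall as $|\kappa|^{-3}$. The exception is the closed loop, whose logarithmic divergence multiplies $\mathrm{Tr}(Vt^AV^\dagger)=0$. When two singular points meet, the result is an integrable logarithm. The denominator $D$ can vanish in $c_F$, corresponding to on-shell Compton scattering, and is defined there by its $i0$. The finite virtual contribution is
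$$\mathcal V=\frac z{(2\pi)^2}\int_l\Theta\;2\,\mathrm{Re}\,\langle\mathcal M_0^\dagger\mathcal M_{\rm fin}\rangle . \tag{22}$$

### C. Real corrections

For both $q\to qg\gamma$ and $g\to q\bar q\gamma$, Eq. (7) gives
$$\mathcal M_R=\hat S(C_1+\psi C_0)-\psi\hat SC_0-C_0\hat S\psi-(C_1-C_0\psi)\hat S . \tag{23}$$
Here $C_0$ acts on every quark and antiquark present, and gives zero on a single gluon.

By the definition of $w$, $C_1\to C_0\psi$ when a daughter parton is collinear to the parent. Similarly, $C_1\to-\psi C_0$ when the gluon is collinear to the daughter quark. Each bracket in Eq. (23) therefore retains only one type of pole, and the singular parts of the amplitude are
$$\mathcal M_R\to[\hat S,C_0]\,\psi\qquad\text{and}\qquad\mathcal M_R\to-\psi\,[\hat S,C_0].$$

The second pole is the final state singularity of the quark channel. The first is smoothed by the integral over momentum transfers if both partons scatter, and its residue vanishes if the parton emitting the photon does not scatter. It survives only when the other parton continues unscattered along the beam, which is the initial state singularity.

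The remaining denominators vanish only when the photon is collinear to a final fermion, or to both final partons. Equation (11) excludes these regions unless the fermion is soft. The remaining integral then behaves as $\int dx_b\ln x_b$ and converges. At large relative momentum, $\mathcal M_R$ falls as $|\kappa|^{-2}$.

The integrals are thus made finite by one subtraction for each collinear configuration $c$:
$$\mathcal R_i=\frac z{(2\pi)^2}\int dx\int_{p_1}\int_{p_2}\Big\{\Theta\,\langle|\mathcal M_R|^2\rangle-\sum_c\theta(\mu-|\kappa_c|)\,|\psi(\kappa_c)|^2\,\Theta_c\,\langle|\mathcal M_0|^2\rangle_c\Big\}. \tag{24}$$
The two final partons have fractions $x$ and $\bar z-x$, and $|\psi|^2$ includes its coupling, color and helicity sums. The subscript $c$ denotes the following LO kinematics:

- For the final state term, the quark and gluon are merged, and $\kappa_c$ is their relative momentum.
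- For an initial state term, the spectator with transverse momentum $\kappa_c$ is removed, leaving an incoming fraction $\zeta$. There is one such term for $i=q$, and two per flavor for $i=g$.

We add the subtractions back in $2-2\epsilon$ dimensions, where $\int d|\kappa|^2/|\kappa|^2$ up to $\mu^2$ becomes $-1/\hat\epsilon$. In the quark channel they give
$$a_s\left[\frac12-\frac{B(\bar z)}{\hat\epsilon}\right]\sigma_0(z)+a_s\int_0^{1-\eta}d\zeta\left[\bar\zeta-\frac1{\hat\epsilon}\frac{1+\zeta^2}{\bar\zeta}\right]\sigma_0(z/\zeta),$$
with $\sigma_0=0$ for arguments above 1. Adding the first term of Eq. (18), interfered with $\mathcal M_0$, cancels $B(\bar z)$. What remains is
$$a_s\int_0^1d\zeta\left[\bar\zeta-\frac1{\hat\epsilon}\frac{1+\zeta^2}{\bar\zeta}\right]_+\sigma_0(z/\zeta). \tag{25}$$
The gluon channel has the kernel $\frac12(\zeta^2+\bar\zeta^2)-\epsilon\zeta\bar\zeta$ instead. In both channels, the pole is exactly the one absorbed into the $\overline{\rm MS}$ quark distribution at the scale $\mu$.

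## IV. Dipole evolution

The sum $\mathcal V+\mathcal R_q$ depends on $\eta$ only through the lower limit of an integral $\int_\eta dx_g\,K(x_g)/x_g$. Since Eq. (25) is independent of $\eta$, the limit of $K$ as $x_g\to0$ can be found from the unsubtracted amplitudes. We split the gluon transverse momentum $p$ at $\Lambda=x_g^{2/3}$, in units of $|k|$.

For $|p|<\Lambda$, the gluon misses the target and its energy is negligible in $D$. It also satisfies Eq. (11) outside a vanishing angular region. Its coupling to a quark $i$ is proportional to the vector $J_i=(p-x_gv_i)/|p-x_gv_i|^2$, and Eq. (14) reduces to $C_1\propto(J_a-J_b)C_0$.

Label the incoming, intermediate and outgoing quark by $0$, $m$ and $l$. For emission of the photon before the target, the form factor, elastic and $qg$ terms of Eq. (15) add up to
$$\begin{aligned}
&-\tfrac12C_F\tilde V(J_0-J_m)^2+\left[t^A\tilde Vt^AJ_m\!\cdot\!J_l-\tfrac12C_F\tilde V(J_m^2+J_l^2)\right]\\
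&+\left(t^A\tilde Vt^AJ_l-C_F\tilde VJ_m\right)\!\cdot\!(J_0-J_m)
=t^A\tilde Vt^AJ_0\!\cdot\!J_l-\tfrac12C_F\tilde V(J_0^2+J_l^2).
\end{aligned}$$
Emission after the target gives the same factor. The real amplitude (23) has the factor $\tilde Vt^AJ_0-t^A\tilde VJ_l$. Its square cancels the virtual interference, so this region does not contribute.

For $|p|>\Lambda$, all $J_i$ coincide, the gluon is far outside the cone, and $C_1$ is suppressed by $x_g/|p|$. Only $[[\hat S,\psi],C_0]$ and $[\mathcal S^{(1)},C_0]$ remain. In them, $[\hat S,\psi]$ and $\mathcal S^{(1)}$ replace $V$ as functions of the quark position. The contribution therefore has the form of Eq. (10), with a correction to the dipole $s_{\mathbf{xy}}=\mathrm{Tr}\,V_{\mathbf x}V_{\mathbf y}^\dagger/N_c$.

Let $\mathbf w$ be the gluon position and $\mathbf n_{\mathbf x}=(\mathbf x-\mathbf w)/(\mathbf x-\mathbf w)^2$. By the Fierz identity, the real and virtual terms multiply $s_{\mathbf{xw}}s_{\mathbf{wy}}-s_{\mathbf{xy}}$ by $-2\mathbf n_{\mathbf x}\!\cdot\mathbf n_{\mathbf y}$ and $\mathbf n_{\mathbf x}^2+\mathbf n_{\mathbf y}^2$, respectively. Hence $K_0=\lim_{x_g\to0}K$ is Eq. (10) with
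$$s_{\mathbf{xy}}\to\frac{\alpha_sN_c}{2\pi^2}\int d^2\mathbf w\,\frac{(\mathbf x-\mathbf y)^2}{(\mathbf x-\mathbf w)^2(\mathbf w-\mathbf y)^2}\left(s_{\mathbf{xw}}s_{\mathbf{wy}}-s_{\mathbf{xy}}\right). \tag{26}$$
This is Balitsky's equation for the dipole, which becomes the Balitsky-Kovchegov equation at large $N_c$ [18].

Up to logarithms, the neglected terms are of order $\Lambda$, $\Lambda^2/x_g$ and $x_g/\Lambda$, and the region vetoed by Eq. (11) shrinks as a power of $x_g$. Thus $K-K_0$ vanishes as a power of $x_g$. As in hadron production [6,7], the term $K_0\ln(x_f/\eta)$ is absorbed by evolving the target up to a gluon fraction $x_f$.

## V. Results

### A. Cross section

The NLO cross section is Eq. (9) with
$$\boxed{\;\sigma_q=\sigma_0+\lim_{\eta\to0}\left[\mathcal V+\mathcal R_q-K_0\ln\frac{x_f}\eta\right]+a_s\int_0^1d\zeta\,(1-\zeta)_+\,\sigma_0(z/\zeta)\;}\tag{27}$$
$$\boxed{\;\sigma_g=\mathcal R_g+\frac{\alpha_s}{2\pi}\sum_{q,\bar q}\int_z^1d\zeta\,\zeta\bar\zeta\,\sigma_0(z/\zeta)+\frac{\delta(1-z)}{(2\pi)^2}\langle|C_0\hat S\psi|^2\rangle\;}\tag{28}$$
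The target is evolved to $x_f$, and antiquarks follow from $V\to V^*$. The last term of Eq. (28) is Eq. (7) with no final parton. It is the annihilation process of Ref. [10] and is proportional to $(\sum_fe_f)^2$. The nuclear modification factor is the ratio of Eq. (9) for a nucleus to $A$ times its value for a proton.

All quantities are evaluated in four dimensions. The limit in Eq. (27) amounts to the convergent integral $\int_0^1dx_g[K(x_g)-\theta(x_f-x_g)K_0]/x_g$. Power counting shows that the endpoint $z\to1$ is integrable: in terms of relative momenta, the kernels have coefficients bounded in the momentum fractions, so they produce only powers of $\ln\bar z$. After the Fierz identity, the target enters only through traces of two and four Wilson lines.

The scale dependence can be checked directly. Equations (6) and (17) give $d\mathcal V/d\ln\mu^2=a_s[B(1)+B(\bar z)]\sigma_0$. Together with the derivative of Eq. (24), this cancels the DGLAP evolution of the quark distribution in the LO term. Equation (9) is therefore independent of both $\mu$ and $x_f$ at order $\alpha_s$.

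### B. Collinear limits

The photon collinear limits test the finite terms. For a quark retaining a fraction $z_q$ and a pair virtuality $s$, the ratio of the one-loop to the tree-level $q\to q\gamma$ splitting amplitude is $a_sr$, where [19]
$$r(z_q,s)=\ln z_q\left[\frac1{\hat\epsilon}+\ln\frac{\mu^2}{-s-i0}\right]-\frac12\ln^2z_q-\mathrm{Li}_2(1-z_q)-\frac{1-z_q}2\,\delta . \tag{29}$$
Here $\delta=1$ if the photon and the quark have equal outgoing helicities, and $\delta=0$ otherwise. Equation (29) was not used in our derivation.

For $k'\to0$, the only power singularity in Eq. (19) is $c^\lambda(k')$. It multiplies the one-loop elastic amplitude and the factor
$$r_F^\lambda+\ln\bar z/\hat\epsilon=r\!\left(\bar z,\frac{|k'|^2}{z\bar z}\right),$$
as required for both helicities.

For $k\to0$, the term $\mathcal M_3$ is also singular, because the annihilating pair can miss the target. It adds $-\Pi^\lambda$ of Eq. (A4) to $r_I^\lambda$, and
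$$r_I^\lambda-\Pi^\lambda-\frac{\ln\bar z}{\hat\epsilon}=-\ln\bar z\left[\frac1{\hat\epsilon}+\ln\frac{z\mu^2}{|k|^2}\right]+\mathrm{Li}_2(z)+\frac z{2\bar z}\delta_{\lambda-}.$$
This equals $r(1/\bar z,-|k|^2/z)$, with the quark helicity reversed by crossing. The two limits test Eq. (13), all four kernels in Eq. (14), and the sign and instantaneous part of the three-fermion term.

## VI. Conclusions

We have extended the CGC cross section for forward isolated photons from LO to NLO, including all partonic channels of the hybrid formalism. The result is finite, supports a transverse energy isolation criterion, and removes the LO dependence on the factorization scales. With a jet function in $\Theta$, it also gives real photon+jet production.

We have not determined how much these corrections change the $R_{pA}$ predicted in Ref. [4]. That requires a numerical evaluation of Eqs. (27) and (28), with dipoles and quadrupoles evolved at NLO and collinearly resummed [20]. Isolation with a fixed cone alone would also need fragmentation contributions, which we have not included.

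## Appendix A: Loop integrals

We derive Eqs. (16) and (17). With $t=|\kappa|^2$, the azimuthal average of $1/(\kappa+\kappa_0)$ is $\theta(|\kappa_0|^2-t)/\kappa_0$. That of $(\kappa+\kappa_1)^2/(\kappa+\kappa_0)$ is $\kappa_1^2/\kappa_0$ for $t<|\kappa_0|^2$, and $2\kappa_1-\kappa_0$ otherwise.

**Quark-gluon states.** Inserting the kinematics below Eq. (20), both $-\psi^\dagger C_1$ (case $I$) and $-C_1\psi$ (case $F$) take the form $a_sC_0\int(d\xi/\xi)\int(dt/t)\,g$. Define $\rho=\beta\xi/\bar\xi$, $t_0=\xi^2t_1$ and $h=1/(1+\rho t/t_0)$, with
$$I:\ \ \beta=z,\quad t_1=|k|^2,\quad x=\bar z;\qquad F:\ \ \beta=-\frac z{\bar z}+i0,\quad t_1=\frac{|k'|^2}{\bar z^2},\quad x=1 .$$
Then $g=g_1$ for $(I,\lambda=-)$ and $(F,\lambda=+)$, and $g=g_2$ for the other two cases:
$$\begin{aligned}
g_1&=\theta(t_0-t)\,(\bar\xi^2+h),\\
g_2&=\theta(t_0-t)\,(1+\bar\xi^2h)-\theta(t-t_0)\,\bar\xi^2\rho(2+\rho)\,h .
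\end{aligned}\tag{A1}$$
The integrals are ultraviolet finite in any dimension near four, since $C_1=O(1/t)$. At $t\to0$ the integrand becomes $|\psi|^2C_0$, so its continuation in $\epsilon$ is given by $P_\epsilon$. The $t$ integral is therefore $\xi P_\epsilon[-1/\hat\epsilon+\ln(t_0/\mu^2)]-H_j$, where
$$H_1=\ln(1+\rho),\qquad H_2=\bar\xi^2\left[\ln(1+\rho)+\rho(2+\rho)\ln(1+1/\rho)\right].$$

Integrated over $\eta/x<\xi<1$, the first term gives
$$-B(x)\left[\frac1{\hat\epsilon}+\ln\frac{\mu^2}{t_1}\right]-2\ln^2\frac x\eta+4 .$$
We add $f$, with $Q^2=|k|^2/\bar z$ for $I$ and $Q^2=|k'|^2/\bar z$ for $F$. The cutoff and the constant cancel, leaving
$$\mp\ln\bar z\left[\frac1{\hat\epsilon}+\ln\frac{\mu^2}{Q^2}+\frac32\right]+\frac12\ln^2\bar z, \tag{A2}$$
with the upper sign for $I$. The remaining integrals are
$$-\int_0^1\frac{d\xi}\xi H_j=\mathrm{Li}_2(1-\beta)-\frac{\pi^2}6-\frac\beta2\,\delta_{j2}. \tag{A3}$$
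Indeed, both sides vanish at $\beta=0$, and both have the $\beta$ derivative $\ln\beta/(1-\beta)-\delta_{j2}/2$. The quantity $\mathrm{Li}_2(1-\beta)-\pi^2/6$ equals
$$-\mathrm{Li}_2(z)-\ln z\ln\bar z\quad(I),\qquad \mathrm{Li}_2(z)+\ln\bar z\left(\ln z-\tfrac12\ln\bar z+i\pi\right)\quad(F).$$
The sum of Eqs. (A2) and (A3) for $I$ is $r_I^\lambda-\ln\bar z/\hat\epsilon$.

**Three-fermion states.** Write $-C_0\chi=a_s\Pi^\lambda C_0$. Only the first contraction in Eq. (21) contributes, since the closed loop vanishes by color. Set $u=k'/(z\bar z)$, $d_1=x_1\bar zu$ and $d_2=x_2u$. Equation (4) becomes
$$\chi=\frac{2\alpha_s\,t^A\otimes t^A}{1-x_1}\,\frac{x_1x_2/z}{t+|d_1d_2|}\left[\frac{(\kappa+x_1u)^*}{x_1(\kappa-d_2)^*}-\frac{\kappa-\bar zd_2}{\bar z(\kappa-d_2)}\right].$$
The ratio $\hat c^\lambda/c^\lambda(k')$ is $-d_1/\kappa$ for $\lambda=+$, and $d_2^*/\kappa^*$ for $\lambda=-$. After azimuthal averaging, the regions $t>|d_2|^2$ and $t<|d_2|^2$ give, respectively,
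$$L_1=\ln\frac{z(1-x_1)}{x_2},\qquad L_2=\ln\frac{z(1-x_1)}{x_1\bar z},$$
in the combinations
$$\Pi^+=-\int_0^z\frac{dx_1}{1-x_1}\left(L_1+x_1^2L_2\right),\qquad \Pi^-=-\int_0^z\frac{dx_1}{1-x_1}\left(\frac{x_2^2}{\bar z^2}L_1+L_2\right).$$
With this measure, $L_1$ integrates to $\mathrm{Li}_2(z)$ and $L_2$ to $\mathrm{Li}_2(z)+\frac12\ln^2\bar z$. The weight $x_1^2$ adds $\frac32\ln\bar z+\frac z2$, and the weight $x_2^2/\bar z^2$ adds $\frac32\ln\bar z+\frac z{2\bar z}$. Thus
$$\Pi^\lambda=-2\,\mathrm{Li}_2(z)-\frac12\ln^2\bar z-\frac32\ln\bar z-\frac z2\delta_{\lambda+}-\frac z{2\bar z}\delta_{\lambda-}. \tag{A4}$$
The sum of Eqs. (A2), (A3) and (A4) for $F$ is $r_F^\lambda+\ln\bar z/\hat\epsilon$.

The limit $k\to0$ in Sec. V B needs the same kinematics with $k'\to k$, and also
$$\psi\psi=\frac{2\alpha_s\,t^A\otimes t^A}{1-x_1}\left[\frac{x_1x_2}{\bar z(\kappa+d_1)^*(\kappa-d_2)}-\frac1{(\kappa+d_1)(\kappa-d_2)^*}\right].$$
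We use partial fractions and $\int d^2\kappa/[\pi(\kappa-\kappa_1)(\kappa-\kappa_2)^*]=\text{const}-\ln|\kappa_1-\kappa_2|^2$. This gives $-C_0\psi\psi=-2a_s\Pi^\lambda C_0$, so the combination $\chi+\psi\psi$ contributes $-\Pi^\lambda$.
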